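\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[centering,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\rank}{rank}

\title{Polytopes with few vertices and few facets have few moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, modulo affine transformations, the realization space of a $d$-polytope with $d+1+\alpha$ vertices and $d+1+\beta$ facets has dimension at most $\alpha\log_2(4\alpha)+\beta\log_2(4\beta)$, whatever the value of $d$. This is optimal up to the logarithms. The same method gives a nearly optimal count of those that have a slack matrix with small integer entries.
\end{abstract}

\maketitle

Up to affine transformations, a simplex has a single realization, and an $n$-gon has a family of realizations with $2n-6$ parameters. In general, let $P$ be a $d$-polytope with $d+1+\alpha$ vertices and $d+1+\beta$ facets. Its \emph{realization space} $\cR(P)$ is the semialgebraic set formed by the vertex coordinates of all polytopes in $\RR^d$ with the labeled combinatorial type of $P$. The affine group acts freely on it, and we call
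\[\mu(P)=\dim\cR(P)-d(d+1)\]
the number of \emph{moduli} of $P$. For $d=3$, the classical formula of Legendre and Steinitz reads $\mu(P)=\alpha+\beta$. In higher dimensions realization spaces can be arbitrarily complicated \cite{Mnev}, and counting variables minus equations does not always give their dimension \cite{RSZ}. Adiprasito and Ziegler \cite[Problem L-S]{AZ} discuss how this dimension grows with the size of the polytope, and show that it can stay bounded. In the other direction, the only general estimate that we know of is $\mu(P)\le d\min\{\alpha,\beta\}$, which counts the coordinates of the vertices or of the facets.

Padrol \cite{Padrol} proved that $P$ is a pyramid as soon as $d$ is large in terms of $\alpha$ and $\beta$. Consequently the number of combinatorial types, and also the number of moduli, is bounded independently of $d$. However, for $\alpha=\beta$ there are non-pyramids of dimension $3\alpha-1$, so no restriction on $d$ can make the estimate above better than quadratic. Our main result is that the bound of Legendre and Steinitz survives in all dimensions, up to a logarithmic factor.

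\begin{theorem}\label{thm:moduli}
Let $\alpha,\beta\ge1$. Every $d$-polytope $P$ with $d+1+\alpha$ vertices and $d+1+\beta$ facets satisfies
\[\mu(P)\le \alpha\log_2(4\alpha)+\beta\log_2(4\beta).\]
If $\beta\ge\alpha^{1+\varepsilon}$ or $\alpha\ge\beta^{1+\varepsilon}$ for some $\varepsilon>0$, then $\mu(P)=O_\varepsilon(\alpha+\beta)$.

Conversely, for all $\alpha,\beta\ge 1$ there is such a polytope with $\mu(P)\ge\alpha+\beta$.
\end{theorem}

There is a discrete counterpart. Let $C\subset\RR^{d+1}$ be the cone over $P$. We represent each vertex by a vector $v$ that generates its ray, and each facet by a linear form $F$ that defines it and is nonnegative on $C$. The matrix with entries $F(v)$ is a \emph{slack matrix} of $P$. Let $K_q(\alpha,\beta)$ be the maximum over $d$ of the number of combinatorial types of $d$-polytopes with at most $d+1+\alpha$ vertices and at most $d+1+\beta$ facets that have a slack matrix with entries in $\{0,1,\dots,q\}$. This covers the $2$-level polytopes ($q=1$), and all lattice polytopes whose lattice width in each facet direction is at most $q$.

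\begin{theorem}\label{thm:count}
Let $\alpha,\beta,q\ge1$ and $\gamma=\alpha+\beta$. Then
\[K_q(\alpha,\beta)\le (q\gamma)^{O(\gamma\log\gamma)},\]
with an absolute implied constant. Conversely, $K_{4k}(2k,2k)\ge k!/2$ for all $k\ge2$.
\end{theorem}

For $\alpha=\beta$ and $q=\gamma$, the logarithm of this number thus lies between $\Omega(\gamma\log\gamma)$ and $O(\gamma\log^2\gamma)$. Counting all possible incidence matrices, as in \cite{Padrol}, cannot give less than order $\gamma^2$.

Both theorems come from a way of listing the vertices and facets in which each one is, on average, almost determined by its predecessors. We refer to the vertices and facets as the \emph{elements} of $P$, and call $v$ and $F$ \emph{incident} if $F(v)=0$. For a set $L$ of elements and an element $e\notin L$, put
\[\delta_L(e)=d-\rank\{e'\in L : e' \text{ is incident with } e\}.\]
This is the number of degrees of freedom left to $e$ when $L$ is held fixed. Once the elements are ordered, we write $\delta(e)$ for $\delta_L(e)$, where $L$ consists of the elements before $e$. For $0<p<1$ and $x\ge1$, let
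\[c_p(x)=1+\frac{\ln(2x)}{\ln(1/p)},\qquad c_p(0)=1.\]

\begin{theorem}\label{thm:order}
Let $0<p<1$. The elements of every $d$-polytope with $d+1+\alpha$ vertices and $d+1+\beta$ facets can be ordered so that
\[\sum_e\delta(e)\le d(d+1)+\alpha\,c_p(\alpha)+\beta\,c_{1-p}(\beta).\]
\end{theorem}

The use of such orderings to bound $\dim\cR(P)$ is not new: it is the degeneracy criterion of Rastanawi, Sinn and Ziegler \cite{RSZ}, which is modeled on the case $d=3$. The difficulty is to find a good ordering for an arbitrary polytope. We do so with the following inequality. Two facets are \emph{adjacent} if they meet in a ridge.

\begin{theorem}\label{thm:FK}
Let $L$ be a proper subset of the elements of a $d$-polytope. Suppose that $L$ contains some facet together with all its vertices and all its adjacent facets. Then, for every $0<p<1$,
\[\sum_{\text{vertices } v\notin L}p^{\,\delta_L(v)}\;+\sum_{\text{facets } F\notin L}(1-p)^{\delta_L(F)}\;\ge\;1.\]
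\end{theorem}

In particular, if $k$ elements are missing from $L$, then one of them has at most $\log_2k$ degrees of freedom. The model for this statement is an inequality of Fredman and Khachiyan \cite{FK}: the terms $T$ and the clauses $T'$ of a monotone Boolean function satisfy $\sum 2^{-|T|}+\sum 2^{-|T'|}\ge1$. They prove it by assigning random values to the variables, and we borrow this idea. For us, a variable will be a facet together with a vertex outside it, and its two values will be passing to the facet and passing to the vertex figure. The point is to show that a suitable variable always exists.

This requires some terminology. A \emph{pair} in a real vector space $E$ consists of polyhedral cones $Q\subseteq R\subseteq E$ such that $Q$ is pointed and $R$ is full-dimensional. It is \emph{tight} if $Q=R$, and \emph{loose} otherwise. There are two ways to obtain a pair of one dimension less:
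\begin{itemize}
\item if the form $G$ defines a facet of $R$, the \emph{restriction} to $G$ is the pair $(Q\cap G^\perp,R\cap G^\perp)$ in the hyperplane $G^\perp=\ker G$;
\item if the vector $w$ generates an extreme ray of $Q$, the \emph{projection} along $w$ is the pair $(Q/w,R/w)$ of images in $E/\RR w$.
\end{itemize}
A pair is \emph{anchored} if one of its restrictions or projections is tight. The dual cones $R^*\subseteq Q^*$ form a pair in $E^*$. Duality exchanges restrictions and projections, and preserves being tight and being anchored.

\begin{lemma}\label{lem:split}
Let $(Q,R)$ be a loose anchored pair in a space of dimension at least $2$. Then there are a facet $G$ of $R$ and an extreme ray $w$ of $Q$, with $G(w)>0$, such that the restriction to $G$ and the projection along $w$ are both loose and anchored.
\end{lemma}

\begin{proof}
Call a facet of $R$ tight if the restriction to it is tight, that is, if it is contained in $Q$. By duality we may assume that $R$ has a tight facet. This facet is pointed and contains the lineality space of $R$, so $R$ is pointed. Each extreme ray of $R$ lies in a facet, and $Q\neq R$, so some facet is not tight. Since the adjacency graph of the facets is connected, there is a tight facet $G_0$ adjacent to a facet $G$ that is not tight. The restriction to $G$ is loose. It is also anchored, because the common ridge of $G$ and $G_0$ lies in $Q$.

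Let $W$ be the set of extreme rays $w$ of $Q$ with $G(w)>0$. They are the vertices of a polytope that lie outside one of its faces, so they induce a connected subgraph of the graph of $Q$. (From each of them, a path along which $G$ increases leads to the face where $G$ is maximal.) We make two observations.

First, the tight facet $G_0$ is a face of $Q$ and is not contained in $G^\perp$, so it has an extreme ray $w_0\in W$. The projection along $w_0$ is anchored, because $G_0$ defines a tight facet of $R/w_0$.

Second, suppose that the projection along $w$ is tight and that $w'$ is a neighbor of $w$ in the graph of $Q$. Then the projection along $w'$ is anchored. Indeed, the image of $w$ is an extreme ray of $Q/w'$, and $Q$ and $R$ have the same image in $E/\langle w,w'\rangle$.

Assume that no ray of $W$ has a projection that is both loose and anchored. By the two observations and the connectivity of $W$, the projections along all the rays of $W$ are tight. In particular $Q/w_0$, and hence $Q$, is full-dimensional. Let $F$ be a form that defines a facet of $Q$. If $F(w)=0$ for some $w\in W$, then $F$ is nonnegative on $Q/w=R/w$, and therefore on $R$. Otherwise the facet lies in $G^\perp$, so $F$ is a positive multiple of $G$ and is again nonnegative on $R$. Thus $R\subseteq Q$, a contradiction.
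\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FK}]
Let $Q$ be the cone generated by the vertices in $L$, and let $R$ be the cone defined by the facets in $L$. Then $Q\subseteq C\subseteq R$, and $(Q,R)$ is a pair in $\RR^{d+1}$. It is loose because some element is missing from $L$, and it is anchored by hypothesis.

We perform $d$ random steps. In step $t$, we apply Lemma~\ref{lem:split} to the current pair and obtain a facet $G_t$ and a ray $w_t$. Then we toss a coin. With probability $p$ we replace the pair by its projection along $w_t$, and otherwise by its restriction to $G_t$. We apply the same operation to the intermediate cone $C$. The choices allowed by the lemma are fixed in advance, so that the process depends only on the vectors and forms in $L$ and on the coins.

At any time, call a vertex $v$ \emph{alive} if $G_s(v)=0$ for all the restriction steps $s$ performed so far. Call a facet $F$ \emph{alive} if $F(w_s)=0$ for all the projection steps $s$ performed so far. The alive elements induce vectors and forms on the current space, with the same values $F(v)$ as before. Now, a face of a cone is generated by the generators that lie in it. Dually, the image of a cone modulo one of its vectors is defined by those of its inequalities that vanish on that vector. By induction, we get that
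\begin{itemize}
\item the current $C$ is generated by the alive vertices and defined by the alive facets;
\item the current $Q$ is generated by the alive vertices in $L$, and the current $R$ is defined by the alive facets in $L$.
\end{itemize}
This has two consequences.

First, $G_t$ and $w_t$ can be taken to be elements of $L$ that are alive before step $t$. For $s<t$, we then have $G_s(w_t)=0$ if step $s$ is a restriction, and $G_t(w_s)=0$ if it is a projection. Expanding the determinant of $(G_s(w_t))_{s,t\le d}$ successively along rows or columns, we find that it equals $\prod_t G_t(w_t)>0$. Hence $G_1,\dots,G_d$ are linearly independent, and so are $w_1,\dots,w_d$.

Second, some element outside $L$ \emph{survives}, meaning that it is alive after the last step. Otherwise the final cones $Q$, $C$ and $R$ would coincide, whereas the final pair is loose.

Say that step $t$ \emph{threatens} a vertex $v$ if $v$ is alive before it and $G_t(v)>0$. Likewise, it threatens a facet $F$ if $F$ is alive before it and $F(w_t)>0$. The threats are determined before the coin is tossed. A threatened vertex stays alive with probability $p$, and a threatened facet with probability $1-p$. Looking at the first $j$ threats to an element $e$, we obtain
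\begin{equation}\label{eq:threat}
\Pr[\,e\text{ survives and is threatened at least $j$ times}\,]\le
\begin{cases}p^j&\text{if $e$ is a vertex,}\\ (1-p)^j&\text{if $e$ is a facet.}\end{cases}
\end{equation}
A surviving vertex that was threatened exactly $j$ times is incident with $d-j$ of the independent facets $G_t\in L$. A surviving facet with exactly $j$ threats is incident with $d-j$ of the independent vertices $w_t\in L$. In both cases $j\ge\delta_L(e)$. So a vertex $v\notin L$ survives with probability at most $p^{\delta_L(v)}$, and a facet $F\notin L$ with probability at most $(1-p)^{\delta_L(F)}$. As there is always a survivor outside $L$, these probabilities add up to at least $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
We use induction on $d$. For $d=0$ there are one vertex and one (empty) facet, both with $\delta=0$.

For $d\ge1$, choose any facet $G$ and any vertex $w$ outside it. The statement is invariant under polarity, if we also exchange $p$ and $1-p$. We may therefore assume that the facets that miss $w$ are no more numerous than the vertices outside $G$. Let the $(d-1)$-polytope $G$ have $d+\alpha'$ vertices and $d+\beta'$ facets. Apart from $w$ there are $\alpha-\alpha'$ vertices outside $G$. Hence, apart from $G$, at most $\alpha-\alpha'$ facets miss $w$. We list the elements in three stages.

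We start with $G$ and $w$, each of which has $\delta=d$.

Next come the vertices of $G$ and the facets adjacent to $G$. They correspond to the elements of the polytope $G$, and we list them in the order given by the induction hypothesis. A vertex of $G$ has the same value of $\delta$ in $P$ as in $G$, because the facet $G$ raises the rank of its incident predecessors by one. The same is true of a facet that contains $w$, thanks to $w$. For each of the other facets $\delta$ increases by one. So this stage contributes at most
\[d(d-1)+\alpha'c_p(\alpha')+\beta'c_{1-p}(\beta')+(\alpha-\alpha').\]

There remain $\alpha-\alpha'$ vertices and $\beta-\beta'$ facets. As long as some of them are unlisted, Theorem~\ref{thm:FK} applies to the set $L$ of listed elements, and one of its two sums is at least $1/2$. Thus there is an unlisted vertex with $p^{\delta_L(v)}\ge 1/(2\alpha)$, or an unlisted facet with $(1-p)^{\delta_L(F)}\ge1/(2\beta)$. We list this element next. The last stage then contributes at most
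\[(\alpha-\alpha')\bigl(c_p(\alpha)-1\bigr)+(\beta-\beta')\bigl(c_{1-p}(\beta)-1\bigr).\]
Since $c_p$ and $c_{1-p}$ are nondecreasing, the three contributions add up to at most the claimed bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moduli}]
Fix any realization of $P$, and place the origin in its interior. Nearby realizations give solutions of the equations $\langle a_F,x_v\rangle=1$, one for each incident pair, whose unknowns are the vertex positions $x_v\in\RR^d$ and the facet normals $a_F\in\RR^d$. Order the elements of the fixed realization as in Theorem~\ref{thm:order}. For each element $e$, keep $d-\delta(e)$ equations that relate $e$ to linearly independent predecessors, and discard all the other equations.

The gradients of the equations kept for $e$, with respect to the unknowns of $e$, are linearly independent. Indeed, if $e=v$ is a vertex, these gradients are normals $a_F$. Pairing a relation $\sum\lambda_Fa_F=0$ with $x_v$ gives $\sum\lambda_F=0$, so the same relation holds among the forms $F=(1,-a_F)$ and must be trivial. The case of a facet is symmetric. The Jacobian of the equations kept is therefore block triangular and has full row rank. Near our realization, they define a manifold of dimension $\sum_e\delta(e)$. As the realization was arbitrary,
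\begin{equation}\label{eq:mu}
\mu(P)\le\alpha\,c_p(\alpha)+\beta\,c_{1-p}(\beta)\qquad\text{for every }0<p<1.
\end{equation}
The choice $p=1/2$ gives the first claim. For the second, we may assume by the symmetry of \eqref{eq:mu} that $\beta\ge\alpha^{1+\varepsilon}$, and also that $\beta\ge2$. Take $1-p=\sqrt{\alpha/\beta}$. Since $\ln(1/p)\ge1-p$, we get
\[\mu(P)\le\alpha+\beta+\sqrt{\alpha\beta}\,\ln(2\alpha)+\frac{2\beta\ln(2\beta)}{\ln(\beta/\alpha)}.\]
This is $O_\varepsilon(\beta)$, because $\sqrt{\alpha/\beta}\le\alpha^{-\varepsilon/2}$ and $\ln(\beta/\alpha)\ge\frac{\varepsilon}{1+\varepsilon}\ln\beta$.

For the lower bound, suppose that $\alpha\ge\beta$ and let $j=\alpha-\beta+1$. A $(\beta+2)$-gon has parameters $(\beta-1,\beta-1)$ and $2\beta-2$ moduli. The prism $\Delta_j\times\Delta_1$ over a $j$-simplex has parameters $(j,1)$. It is simple, so its facets can be perturbed freely and it has $j+1$ moduli. The join of these two polytopes has parameters $(\alpha,\beta)$. The affine types of its factors can be chosen independently, which gives at least $2\beta-2+j+1=\alpha+\beta$ moduli. If $\beta>\alpha$, we use the polar construction.
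\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Removing the apex of a pyramid deletes one row and one column of a slack matrix, and changes neither $\alpha$ nor $\beta$. Apart from the simplex, it therefore suffices to count the polytopes that are not pyramids, in all dimensions together.

We need a bound on their dimension, and one that is good enough can be read off from Theorem~\ref{thm:moduli}. Let $\RR^{d+1}=E_1\oplus\dots\oplus E_c$ be the finest decomposition in which every vertex lies in a summand. A one-dimensional summand would be an apex, so $c\le(d+1)/2$. The linear maps that have all the vertices as eigenvectors are those that act as a scalar on each $E_i$. Hence the projective transformations close to the identity produce a subset of $\cR(P)$ of dimension $(d+1)^2-c$, and $\mu(P)\ge(d+1)/2$. It follows that $d$ and the number of elements are both at most some $N=O(\gamma\log\gamma)$.

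We now count slack matrices with entries in $\{0,\dots,q\}$, up to permutations of rows and columns, by following the proof of Theorem~\ref{thm:order}. Possibly after transposition, a slack matrix $S$ of $P$ arises from a slack matrix of a facet $G$ as follows. Let $k=(\alpha-\alpha')+(\beta-\beta')$, in the notation of that proof. We first add the column of $G$ and the row of $w$. They contain the entry $G(w)$ and at most $k$ other nonzero entries, so there are at most $q(qN+1)^k$ possibilities. The resulting matrix has rank $d+1$. We then add $k$ further rows and columns, one at a time. We claim that they can be ordered so that, given the submatrix $X$ built so far, the next one belongs to a list of size
\[\Lambda=(qN)^{O(\log N)}\]
that depends only on $X$.

Since $X$ has rank $d+1$, it determines the vectors and forms of its set $L$ of elements up to a linear isomorphism. So it determines the random process in the proof of Theorem~\ref{thm:FK}, which we run with $p=1/2$. Let $\cS$ be the set of slack matrices of $d$-polytopes, with at most $N$ elements and entries in $\{0,\dots,q\}$, that properly extend $X$. Then $|\cS|\le N^2(q+1)^{N^2}$. Put $r=\lceil\log_2N\rceil$. We say that an outcome of the coins \emph{serves} $S\in\cS$ if some element of $S$ outside $L$ survives with at most $r$ threats. There is always a survivor outside $L$. By \eqref{eq:threat}, the probability that some survivor has more than $r$ threats is at most $N2^{-r-1}\le1/2$. Thus each $S$ is served by at least half of the outcomes, and so some outcome serves at least half of any given subset of $\cS$. Repeating this, we find at most $1+\log_2|\cS|$ outcomes that together serve all of $\cS$.

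Fix one of these outcomes, and complete $G_1,\dots,G_d$ to a basis of forms with one more facet from $L$. A surviving vertex is determined by the values of these forms on it. If it has at most $r$ threats, then at most $r$ of the first $d$ values are nonzero. This leaves at most $(qN+1)^r(q+1)$ possibilities for the vertex, and hence for the row that it adds to $X$. The same holds for surviving facets, and the claim follows.

Including the choice of $k$ and of whether to transpose, the passage from $G$ to $P$ can be made in at most $2(N+1)q\,\bigl((qN+1)\Lambda\bigr)^k$ ways. There are at most $N$ such passages, starting from a $1\times1$ matrix, and their values of $k$ add up to at most $\gamma$. The total is $(qN)^{O(N+\gamma\log N)}=(q\gamma)^{O(\gamma\log\gamma)}$.

For the lower bound, take a perfect matching of $\{1,\dots,2k\}$, with pairs $a_s<b_s$ for $1\le s\le k$. Consider the cone in $\RR^{k+2}$ given by
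\[0\le y\le(2k+1)t,\qquad x_s\ge\max\{a_st-y,\;0,\;y-b_st\}\quad(1\le s\le k).\]
All these $3k+2$ inequalities define facets. There are $3k+2$ extreme rays: the unit vectors $e_s$ of the coordinates $x_s$, and the vectors $u_0,\dots,u_{2k+1}$, where $u_j$ has $t=1$, $y=j$ and each $x_s$ as small as possible. So $\alpha=\beta=2k$, and the entries of the slack matrix are integers between $0$ and $4k$. Each $e_s$ misses $3$ facets and each $u_j$ misses $2k+1\ge5$, so the combinatorial type tells them apart. The $u_j$ induce the path $u_0,\dots,u_{2k+1}$ in the graph. The facets that contain neither end of this path are those defined by $x_s\ge0$, and they meet it in $u_{a_s},\dots,u_{b_s}$. Hence the combinatorial type determines the matching up to reversal, and there are at least $k!$ matchings.
\end{proof}

Two gaps remain. The first is the logarithmic factor in Theorem~\ref{thm:moduli}, which we have not been able to remove when $\alpha$ and $\beta$ are comparable. Does every polytope satisfy $\mu(P)\le\alpha+\beta$? Equality holds for $d\le3$. For simplicial polytopes the inequality says that $\beta\ge(d-1)\alpha$, which is Barnette's lower bound theorem for facets \cite{Barnette}, so a positive answer would extend both results at once. The second gap is the hypothesis on the slack matrix in Theorem~\ref{thm:count}. We expect the number of all combinatorial types to be at most $2^{\gamma^{1+o(1)}}$, but our argument does not prove it. The random process depends on the geometry of the elements already listed, and we can encode this geometry cheaply only when the slack matrix takes its entries in a small prescribed set.

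\end{document}
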